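# Stability of non-BPS $SU(3)$ monopoles and of other root embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which monopoles embedded along a root are linearly stable in Yang–Mills–Higgs theory with potential $\lambda(|\Phi|^2-1)^2$. For every $\lambda>0$ the fundamental $SU(3)$ monopoles have no negative modes, while the composite monopole has at least four and is heavier than its constituents together. The stability criterion extends to all compact simple gauge groups of higher rank. We also bound the mass, uniformly in $\lambda$, in the limit of minimal symmetry breaking.

## 1 Introduction

The 't Hooft–Polyakov monopole [1] can be embedded in a larger gauge group along any root [2]. In the Bogomol'nyi–Prasad–Sommerfield (BPS) limit [3] all these solutions minimise the energy. Weinberg's count of their zero modes [4] shows that a simple root gives one fundamental monopole, while any other root gives several coincident ones (see also [5]).

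With a Higgs potential, the spherically symmetric $SU(3)$ solutions were computed by Kunz and Masak [6] and by Shnir [7]. Shnir divided them into fundamental and composite monopoles and described how a fundamental one dissolves as its mass tends to zero. He argued that distinct fundamental monopoles attract, and suggested on numerical grounds that the equal-mass composite is an absolute minimum of the energy.

Deciding this requires fluctuations that leave both the spherical ansatz and the embedded subgroup. Earlier stability studies address other situations. Baacke [8] checked the $SU(2)$ monopole numerically, and Sutcliffe [9] recently simulated the fission of $SU(2)$ multimonopoles. The Brandt–Neri criterion [10] concerns the far field when the unbroken group is non-Abelian. Gardner and Harvey [11] compared gauge and scalar forces between separated monopoles. Barriola, Vachaspati and Bucher [12] found instabilities of embedded defects by deforming them towards the vacuum, which the topological charge forbids here.

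In this note we settle the question analytically. Let $G$ be compact and simple, of rank at least two. Let the unit vector $\vec h$ describe the Higgs vacuum, and let $\vec\alpha$ be a root with $\vec\alpha\cdot\vec h>0$. Call $\vec\alpha$ *fundamental* if it is simple for some Weyl chamber whose closure contains $\vec h$, and *composite* otherwise. For every $\lambda>0$ we prove the following.

**(A)** *If $\vec\alpha$ is fundamental, every spherically symmetric monopole of least mass embedded along $\vec\alpha$ is linearly stable. No symmetry is imposed on the fluctuations.*

**(B)** *Let $\vec\alpha$ be composite, and suppose that it is long (as it always is in $SU(N)$) or that the symmetry breaking is maximal. Then every spherically symmetric monopole embedded along $\vec\alpha$ is unstable.*

**(C)** *For a long root and maximal breaking there are at least $4(\operatorname{ht}\vec\alpha^{\vee}-1)$ negative modes, where $\operatorname{ht}\vec\alpha^\vee$ is the height of the coroot. For solutions of least mass, this is the exact number when $\vec h$ is fixed and $\lambda$ is small enough.*

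In particular, the composite monopole of [7] is not even a local minimum.

The proof of (B) combines the known map from spinors to gauge field fluctuations [13, 4] with an averaging argument like those of Bourguignon–Lawson and Taubes [14], who worked without a potential. The spinors are the zero modes of Jackiw–Rebbi and Callias [15, 16]. The main step in (A) is a completion of the square that remains valid away from the BPS limit. Inside the embedded subgroup we also use positivity of the translation mode, as Gustafson and Sigal did for vortices [17].

## 2 Cartan–Weyl basis and the second variation

The static energy is
$$
E=\int d^3x\,\Big\{\tfrac12|\mathbf B|^2+\tfrac12|\mathbf D\Phi|^2+\lambda(|\Phi|^2-1)^2\Big\},
$$
where $\mathbf D=\nabla+i\mathbf A$ and $\mathbf D\times\mathbf D=i\mathbf B$. The fields are Hermitian and act in the adjoint representation. We normalise the invariant metric so that $|\vec\alpha|=1$, which only rescales lengths and $\lambda$. The generators $\mathbf T$ of the $su(2)$ subalgebra of $\vec\alpha$ then have unit norm. For $SU(3)$ these are the units of [7].

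In terms of the Cartan generators $\vec H$, write $T_3=\vec\alpha\cdot\vec H$ and
$$
\vec h\cdot\vec H=sT_3+CY,\qquad s=\sin\theta,\quad C=\cos\theta,\quad 0<\theta\le\pi/2 ,
$$
where $Y$ is a unit Cartan element orthogonal to $T_3$.

The complexified algebra splits into the triplet $\mathbf T$, Cartan singlets, and *root multiplets*, one for each $\vec\alpha$-string of roots $\vec\beta\ne\pm\vec\alpha$. On a multiplet of isospin $I$ and hypercharge $Y=y$,
$$
\vec\beta\cdot\vec h=st+Cy,\qquad t=-I,\dots,I .
$$
We call the multiplet *split* if these numbers take both signs, that is, if
$$
C|y|<Is. \tag{1}
$$

If $\vec\alpha$ is fundamental, each string consists only of positive or only of negative roots, so none is split. Conversely, suppose none is split, and move $\vec h$ to $\vec h-\epsilon\vec\alpha+\epsilon^2\vec v$ with $\vec v$ generic. This selects an adjacent chamber in which each string has a single sign. The reflection in $\vec\alpha$ then permutes the other positive roots, so $\vec\alpha$ is simple. Thus *a root is composite exactly when some multiplet is split*.

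For $SU(3)$ the root multiplets are two conjugate doublets with $y=\pm\sqrt3/2$. Condition (1) becomes $C<1/2$, in agreement with the division made in [7].

Now put $D_4=i\Phi$ and collect the fluctuations into $a_\mu=(\mathbf a,a_4)=(\delta\mathbf A,\delta\Phi)$. With $U=4\lambda(|\Phi|^2-1)$, the second variation at a solution is
$$
Q(a)=\int \tfrac12|D_\mu a_\nu-D_\nu a_\mu|^2+\langle a_\nu,[D_\mu,D_\nu]a_\mu\rangle+U|a_4|^2+8\lambda|\langle\Phi,a_4\rangle|^2 .
$$
It is invariant under $a_\mu\to a_\mu+D_\mu\xi$. Adding the background gauge term $\|D_\mu a_\mu\|^2$ gives
$$
\hat Q(a)=\int |D_\mu a_\nu|^2+2\langle a_\nu,[D_\mu,D_\nu]a_\mu\rangle+U|a_4|^2+8\lambda|\langle\Phi,a_4\rangle|^2 . \tag{2}
$$
We have $\hat Q\ge Q$, and projecting out the gauge modes achieves $D_\mu a_\mu=0$. The two forms therefore have the same number of negative modes. *Linear stability* means that this number is zero.

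We extend both forms to Hermitian forms on the complexified algebra, which preserves the count. To prove positivity it suffices to take smooth fluctuations with compact support in $\mathbb R^3\setminus\{0\}$, since these are dense in $H^1$.

## 3 Spherically symmetric monopole configurations

Let $T_r=\hat{\mathbf x}\cdot\mathbf T$ and $\mathbf T_\perp=\mathbf T-\hat{\mathbf x}T_r$. The ansatz is
$$
\mathbf A=\frac{1-K}{r}\,\mathbf T\times\hat{\mathbf x},\qquad \Phi=fT_r+gY,
$$
where $f,g$ are the functions $\Phi_1,\Phi_2$ of [7]. With $b=(1-K^2)/r^2$,
$$
\mathbf DT_r=\frac Kr\mathbf T_\perp,\qquad \mathbf B=b\,\hat{\mathbf x}T_r-\frac{K'}r\mathbf T_\perp . \tag{3}
$$
The energy is $4\pi\mathcal E$, where
$$
\mathcal E=\int_0^\infty\! dr\,\Big\{K'^2+K^2f^2+\frac{r^2}2(b^2+f'^2+g'^2)+\lambda r^2(f^2+g^2-1)^2\Big\}.
$$
The field equations reduce to
$$
K''=(f^2-b)K,\qquad (r^2f')'=(2K^2+r^2U)f,\qquad (r^2g')'=r^2Ug. \tag{4}
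$$
A monopole is a finite energy solution, smooth on $\mathbb R^3$, with $(K,f,g)\to(0,s,C)$ at infinity.

For any monopole the function $|\Phi|^2-1$ tends to zero, and
$$
(\Delta-8\lambda|\Phi|^2)(|\Phi|^2-1)=2|\mathbf D\Phi|^2\not\equiv0 .
$$
The strong maximum principle gives
$$
U<0\quad\text{everywhere}. \tag{5}
$$

### 3.1 Solutions of least mass

A monopole has *least mass* if it minimises $\mathcal E$ for given $\lambda$ and $s$. We denote the minimum by $M(s)$.

Minimisers exist by the direct method, as for $SU(2)$ [18]. The boundary conditions survive weak limits because $|K-1|\le(r\mathcal E)^{1/2}$ and $|f-s|,|g-C|\le(2\mathcal E/r)^{1/2}$. Truncation gives $|K|\le1$ and $f^2+g^2\le1$. The fields are then $H^1_{\rm loc}$ weak solutions in Coulomb gauge, hence smooth.

Taking absolute values of the profiles gives another minimiser. Uniqueness for the initial value problem in (4) therefore shows that $K,f>0$ for $r>0$, and that $g>0$ or $g\equiv0$. (If $C=0$ we absorb the sign of $g$ in $Y$.) Also $K<1$ for $r>0$, since $K''>0$ wherever $K=1$. By (5), $g'<0$ unless $g\equiv 0$. Hence $g\ge C$ and $f<s$.

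There is always a positive regular radial solution of
$$
\Delta\hat g=U\hat g. \tag{6}
$$
If $g>0$, take $\hat g=g$. If $g\equiv0$, minimality under variations of $g$ gives $-\Delta+U\ge0$, so the regular solution has no zero.

*Monotonicity.* The function $r\hat g$ is positive and concave on the half-line, so it increases. The ratio $f/\hat g$ increases because
$$
\big(r^2(\hat gf'-f\hat g')\big)'=2K^2f\hat g . \tag{7}
$$
Thus $(rf)'>0$.

Write $r^2K''=ZK$ with $Z=r^2f^2+K^2-1$. Then $Z'>0$ wherever $K'\ge0$. If $K'(r_1)\ge0$ for some $r_1>0$, then $K'=0$ and $Z\ge0$ at the minimum of $K$ on $[0,r_1]$. Both $Z$ and $K'$ stay positive beyond that point, contradicting $K\to0$.

Likewise $\Delta f=Xf$, where $X=2K^2/r^2+U$ is positive near the origin and $X'<0$ wherever $f'\le0$. At a first zero of $f'$ we would have $X\le0$. Both $X$ and $f'$ would stay negative afterwards, contradicting $f<s$. Thus
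$$
K'<0,\qquad f'>0\qquad(r>0). \tag{8}
$$

*Two Bogomol'nyi inequalities.* For $P=K'+fK$, equations (4) give
$$
P'-fP=K(f'-b),\qquad \big(r^2(f'-b)\big)'=2KP+r^2Uf .
$$
The function $P\exp(-\int_0^rf)$ vanishes at $0$ and at $\infty$. Unless it is positive in between, it has an interior minimum with $P\le0$. There $f'=b$, and its second derivative has the sign of $2KP+r^2Uf<0$, which is impossible. So $P>0$, and $\kappa=-K'/K$ satisfies
$$
0<\kappa<f,\qquad b-\kappa'=f^2-\kappa^2 . \tag{9}
$$

For $C>0$, set $m=(s/C)g-f$. This is positive and vanishes at infinity. By (5) and (9),
$$
(r^2m')'=-2K^2f+r^2Um<-2K^2\kappa=(K^2)' .
$$
Integrating from the origin gives $m'<-b$, and hence
$$
\frac sC\,g-f>\rho,\qquad \rho(r)=\int_r^\infty b\,dr . \tag{10}
$$
In the BPS limit, $\kappa<f$ and (10) become equalities.

### 3.2 $SU(3)$ two-monopole configurations

Take a minimiser and $0<\tau<1$. The profiles
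$$
K(\tau r),\qquad \tau f(\tau r),\qquad \sqrt{1-\tau^2+\tau^2g(\tau r)^2}
$$
satisfy the boundary conditions for $\tau s$. Every term of $\mathcal E$ is multiplied by $\tau$, except the $g'^2$ term, which is reduced by more unless $g\equiv0$. So $M(s)/s$ is strictly increasing on $(0,1]$. With $s_i=\vec\beta_i\cdot\vec h>0$ for the two simple roots,
$$
M(s_1+s_2)>M(s_1)+M(s_2).
$$
Thus *the composite monopole is heavier than its constituents together, for every $\lambda>0$.*

The long-range force shows why. The potential fixes only the length of $\vec h$, so its direction in the Cartan plane is a massless field. This field was left out of the force calculation in [7]. By (7) and (9), for $C>0$,
$$
\arctan\frac fg=\theta-\frac\Sigma r+o(r^{-1}),\qquad \Sigma=2\int_0^\infty K^2fg\,dr>2C\int_0^\infty K^2\kappa\,dr=\cos\theta .
$$
The two fundamental monopoles turn $\vec h$ towards opposite walls of the chamber, so their scalar charges have opposite signs. Also $\theta_1+\theta_2=\pi/3$. In the point-source approximation of [7, 11], their interaction energy at distance $R$ is
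$$
\frac{4\pi}R\Big(\Sigma_1\Sigma_2-\frac12\Big)>\frac{4\pi}R\sin\theta_1\sin\theta_2>0 .
$$
Scalar repulsion therefore outweighs magnetic attraction. This approximation is not used in any proof below.

## 4 Composite monopole solution and its negative modes

The form (2) does not mix a root multiplet with anything else, and its last term vanishes there. Let $\chi$ be a two-component spinor with values in such a multiplet, and put
$$
e_\mu=(\boldsymbol\sigma,\pm i),\qquad \mathcal D=e_\mu D_\mu=\boldsymbol\sigma\cdot\mathbf D\mp\Phi .
$$
Since $e_\mu^\dagger e_\nu+e_\nu^\dagger e_\mu=2\delta_{\mu\nu}$, integration by parts gives
$$
\|\mathcal D\chi\|^2=\int|D_\mu\chi|^2+\tfrac12\langle\chi,e_\nu^\dagger e_\mu[D_\mu,D_\nu]\chi\rangle .
$$
For a constant spinor $z$, define $a^z_\mu=z^\dagger e_\mu\chi$. Summing (2) over an orthonormal basis $z_1,z_2$ gives
$$
\hat Q(a^{z_1})+\hat Q(a^{z_2})=4\|\mathcal D\chi\|^2+\int U|\chi|^2 . \tag{11}
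$$
No Bogomol'nyi equation is needed here: the part of the curvature with the other duality cancels in the sum. By (5), *any normalisable zero mode of $\mathcal D$ in a root multiplet makes the monopole unstable.*

*Doublets.* Take the upper sign. Let $\Omega$ be the singlet of spin and isospin, so that $\mathbf T\Omega=-\frac12\boldsymbol\sigma\Omega$, and set
$$
\chi=\big(p(r)+q(r)\,\boldsymbol\sigma\cdot\hat{\mathbf x}\big)\Omega .
$$
The equation $\mathcal D\chi=0$ becomes
$$
p'+\Big(\frac{1-K}r+\frac f2\Big)p=ygq,\qquad q'+\Big(\frac{1+K}r+\frac f2\Big)q=ygp .
$$
The only singular coefficient is the $2/r$ in the second equation. The corresponding Volterra equations have a solution with $p(0)=1$ and $q=O(r)$. At large $r$,
$$
(p^2+q^2)'\le(2|yg|-f)(p^2+q^2),
$$
so $\chi$ decays exponentially if the doublet is split.

As $\chi$ is rotationally invariant, the fields $a^z$ form a multiplet of total angular momentum $\frac12$. Schur's lemma and (11) give
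$$
\hat Q(a^z)=\tfrac12|z|^2\int U|\chi|^2,\qquad \|a^z\|^2=2|z|^2\|\chi\|^2,\qquad D_\mu a_\mu^z=0 .
$$
Each split doublet therefore has at least two negative modes, with squared frequency
$$
\omega^2\le-\lambda\,\frac{\int(1-|\Phi|^2)|\chi|^2}{\int|\chi|^2}<0 .
$$
For a long root all root multiplets are singlets or doublets, so (B) follows in this case.

For maximal breaking, use the standard identity
$$
\sum_{\vec\beta>0}\vec\beta\cdot\vec\alpha^\vee=2\operatorname{ht}\vec\alpha^\vee,\qquad \vec\alpha^\vee=2\vec\alpha .
$$
The root $\vec\alpha$ contributes $2$, an unsplit multiplet $0$, and a split doublet $1$. There are thus $2(\operatorname{ht}\vec\alpha^\vee-1)$ split doublets, which proves the lower bound in (C).

*Short roots.* Callias's theorem [16] applies when $\Phi$ is uniformly invertible outside a ball and $\mathbf D\Phi\to0$. It states that $\mathcal D$ is Fredholm, with index equal up to sign to the first Chern number of the positive eigenbundle of $\Phi$ on a large sphere. For maximal breaking the hypotheses hold on each root multiplet, and this number is, up to sign,
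$$
\sum_{t:\ st+Cy>0}2t .
$$
It is nonzero for a split multiplet. So $\mathcal D$ or its adjoint has a zero mode, and these are the two sign choices in (11). This completes (B).

Thus every $SU(3)$ solution with $0\le C<1/2$ has at least four negative modes. This includes all equal-mass solutions, whether or not $g$ vanishes identically.

## 5 Fundamental monopole solution and limiting cases

From now on the monopole has least mass. For a fluctuation with $a_4=0$,
$$
Q=\int|\mathbf D\times\mathbf a|^2+\langle\mathbf a,(\Phi^2+\mathbf S\cdot\mathbf B)\mathbf a\rangle ,
$$
where $\mathbf S$ are the spin-one matrices and $\mathbf D\times\mathbf a=-i(\mathbf S\cdot\mathbf D)\mathbf a$. For any Hermitian isospin matrix $n(x)$, integration by parts gives
$$
Q=\|\mathbf D\times\mathbf a+in\mathbf a\|^2+\int\big\langle\mathbf a,\big[\Phi^2-n^2+\mathbf S\cdot(\mathbf B-\mathbf Dn)\big]\mathbf a\big\rangle . \tag{12}
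$$
In the BPS limit one takes $n=\Phi$. For $\lambda>0$ we build $n$ from the gauge field alone.

### 5.1 Fluctuations outside the embedded subgroup

On a singlet with $y=0$ that is orthogonal to $Y$, equation (6) gives
$$
\hat Q=\int|\nabla\mathbf a|^2+\hat g^2|\nabla(a_4/\hat g)|^2\ge0 .
$$
The component of $\mathbf a$ along $Y$ is a free field.

Let $\vec\alpha$ be fundamental. Some root multiplet has $I>0$ and none is split, so $C>0$. Consider any root multiplet other than the neutral singlets just treated. By complex conjugation we may assume $y>0$, and then $Cy\ge Is$.

Put $N=T_r+I$, which has eigenvalues $0,1,\dots,2I$. By (10),
$$
\Phi=(yg-If)+Nf>I\rho+Nf\ge0 . \tag{13}
$$
So $\Phi$ is invertible and $a_4$ can be gauged away. Choose
$$
n=I\rho+N\kappa .
$$
By (3), the tangential parts of $\mathbf B$ and $\mathbf Dn$ agree. By (9), the remainder is
$$
\mathbf B-\mathbf Dn=\hat{\mathbf x}\,N(b-\kappa')=\hat{\mathbf x}\,N(f^2-\kappa^2).
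$$
From (9) and (13) we also have $\Phi^2-n^2\ge N^2(f^2-\kappa^2)$. Since $S_r=\hat{\mathbf x}\cdot\mathbf S\ge-1$, the bracket in (12) is at least
$$
N(N-1)(f^2-\kappa^2)\ge0 .
$$
Thus no root multiplet has a negative mode, whatever its isospin.

### 5.2 Fluctuations inside the embedded subgroup

It remains to treat the triplet, together with the component of $a_4$ along $Y$. This argument applies to both fundamental and composite roots.

Decompose into partial waves of total angular momentum $j$, as in [8], and put $k^2=j(j+1)$ and $\ell^2=k^2-2$. On the positive $z$-axis, let $|t,\eta\rangle$ be the component of $\mathbf a$ with $T_3=t$ and $S_3=\eta$. Let $|t\rangle$ and $|Y\rangle$ be the components of $a_4$, on which $\mathbf S=0$. We use Condon–Shortley phases, with $|0\rangle=T_3$.

The angular part of $-r^2\mathbf D^2$ is
$$
\sum_{c=1,2}(J_c+S_c+KT_c)^2 ,
$$
where $\mathbf J$ are spin-$j$ matrices and $J_3+S_3+T_3=0$. The curvature term in (2) is
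$$
2\langle\mathbf a,\mathbf S\cdot\mathbf B\,\mathbf a\rangle+4\operatorname{Re}\langle a_4,i(\mathbf D\Phi)\cdot\mathbf a\rangle .
$$
All terms respect the reflection
$$
|t,\eta\rangle\to-|{-t},-\eta\rangle,\qquad |t\rangle\to|{-t}\rangle,\qquad |Y\rangle\to|Y\rangle .
$$

*Odd waves.* These contain neither $|0\rangle$ nor $|Y\rangle$, so $a_4$ can be gauged away. With $n=\kappa T_r$, the bracket in (12) is $(f^2-\kappa^2)(T_r^2+S_rT_r)\ge0$.

*Even waves.* Write $[t,\eta]=(|t,\eta\rangle-|{-t},-\eta\rangle)/\sqrt2$. Let $u_1/r,\dots,u_7/r$ be the amplitudes along
$$
[1,-1],\quad -[1,0],\quad [0,1],\quad \tfrac i{\sqrt2}(|1\rangle+|{-1}\rangle),\quad -i|0\rangle,\quad i|Y\rangle,\quad [1,1].
$$
Then $\hat Q=\int(|u'|^2+u^\dagger W^{(j)}u)\,dr$ with $W^{(j)}$ real and symmetric, so we may take $u$ real. The diagonal entries are
$$
\begin{aligned}
W_{11}&=\frac{k^2-1+3K^2}{r^2}+f^2, & W_{22}&=\frac{k^2+1+K^2}{r^2}+f^2,\\
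W_{33}&=\frac{k^2+2K^2}{r^2}, & W_{44}&=\frac{k^2-1+K^2}{r^2}+f^2+U,\\
W_{55}&=\frac{k^2+2K^2}{r^2}+U+8\lambda f^2, & W_{66}&=\frac{k^2}{r^2}+U+8\lambda g^2,\\
W_{77}&=\frac{k^2-1-K^2}{r^2}+f^2 .
\end{aligned}
$$
The nonzero entries above the diagonal are
$$
\begin{gathered}
W_{12}=-\frac{\sqrt2k}{r^2},\quad W_{13}=-\frac{\sqrt2kK}{r^2},\quad W_{15}=-\frac{2\sqrt2fK}r,\quad W_{23}=-\frac{2(K-rK')}{r^2},\\
W_{24}=-2f',\quad W_{34}=-\frac{2fK}r,\quad W_{45}=-\frac{2kK}{r^2},\quad W_{56}=-8\lambda fg,\\
W_{27}=-\frac{\sqrt2\ell}{r^2},\quad W_{37}=\frac{\sqrt2\ell K}{r^2}.
\end{gathered}
$$

For $j=0$ only $u_1,u_5,u_6$ occur. They are the variations of $K,f,g$, so $\hat Q\ge Q\ge0$ by minimality.

For $j=1$ the amplitude $u_7$ is absent, and all off-diagonal entries are nonpositive by (8). The translation mode is
$$
w=\Big(-\sqrt2K',\ -\sqrt2K',\ \sqrt2\,\frac{1-K^2}r,\ \sqrt2fK,\ rf',\ -rg'\Big).
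$$
Equations (4) and their derivatives give $w''=W^{(1)}w$. All components of $w$ are positive by Section 3.1. (If $g\equiv0$, then $u_6$ decouples, is covered by (6), and is omitted.) Hence
$$
\hat Q=\int dr\,\Big\{\sum_c w_c^2\Big[\Big(\frac{u_c}{w_c}\Big)'\Big]^2+\sum_{c<c'}|W_{cc'}|\,w_cw_{c'}\Big(\frac{u_c}{w_c}-\frac{u_{c'}}{w_{c'}}\Big)^2\Big\}\ge0 .
$$

For $j\ge2$ we have $\ell\ge2$, and $d=k-\sqrt2$ lies in $[0,\ell]$. Extend $W^{(1)}$ by a zero row and column. Then
$$
\begin{aligned}
r^2u^{T}(W^{(j)}-W^{(1)})u&\ge\ell^2|u|^2-2\sqrt2\,d\,u_1(u_2+Ku_3)-2\sqrt2\,\ell\,u_7(u_2-Ku_3)-4dKu_4u_5\\
&\ge(\ell^2-2\ell)|u|^2\ \ge\ 0 .
\end{aligned}
$$
Here we used $K\le1$ and $2\sqrt2|x_1x_2|\le2x_1^2+x_2^2$. Positivity for $j\ge2$ thus follows from the case $j=1$.

Together with Section 5.1, this proves (A). For $SU(3)$ it covers $1/2\le C<1$, including the massive monopole at $C=1/2$, where the unbroken group is $U(2)$. The stability threshold is therefore $C=1/2$ for every $\lambda>0$.

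### 5.3 Number of negative modes near the BPS limit

Fix a long root and a maximally breaking $\vec h$. By Sections 5.1 and 5.2, negative modes can occur only in the root multiplets. Completing the square in $\mathcal E$ gives
$$
M-s=\int dr\,\Big\{(K'+fK)^2+\frac{r^2}2\big[(f'-b)^2+g'^2\big]+\lambda r^2(f^2+g^2-1)^2\Big\}. \tag{14}
$$
Using the BPS profile as a trial function, with $f$ cut off to equal $s$ at large radius, shows that $M\to s$ as $\lambda\to0$.

By (9), $|\mathbf A|$ is bounded uniformly in $\lambda$, and so is $|\Phi|$. Elliptic estimates in Coulomb gauge then bound their derivatives for $\lambda\le1$. By (14), every local limit solves the radial Bogomol'nyi equations. The tail estimates of Section 3.1, with $|\mathbf A|=O(1/r)$, identify the limit as the BPS solution and make the convergence uniform. By interpolation the first derivatives also converge uniformly. Hence $\hat Q_\lambda\to\hat Q_0$ in the norm of forms on $H^1$.

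The form $\hat Q_0$ is nonnegative. Its kernel has dimension $4\operatorname{ht}\vec\alpha^\vee$, with four modes in the embedded $su(2)$ and the rest in the root multiplets [4]. On those multiplets $\Phi^2$ is bounded away from zero at infinity, so zero is not in the essential spectrum.

Thus, within the root multiplets, $\hat Q_0$ is coercive on a subspace of codimension $4(\operatorname{ht}\vec\alpha^\vee-1)$. The same holds for $\hat Q_\lambda$ at small $\lambda$, which completes (C). Whether further negative modes appear at large $\lambda$ is left open.

### Minimal symmetry breaking limit

Finally, consider a fundamental $SU(3)$ monopole as $C\to1$. Let $(K,\psi)$ be the $SU(2)$ BPS profile with $\psi(\infty)=\theta$, whose reduced energy is $\theta$. Use the trial functions $f=\sin\psi$ and $g=\cos\psi$. The potential vanishes, the gradient terms equal those of the BPS profile, and $K^2\sin^2\psi<K^2\psi^2$. With (14), this gives
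$$
\sqrt{1-C^2}<M<\arccos C\qquad(\lambda>0,\ 0\le C<1).
$$
A few values tabulated in [7] exceed this bound and so cannot be the least mass. For example, at $C=0.9$ the table has $0.456$ and $0.472$, whereas $\arccos0.9<0.452$.

It follows that $0<M-s<\theta^3/6$. By (14), the rescaled profiles $K(r/s)$ and $f(r/s)/s$ satisfy the Bogomol'nyi equations up to an error $O(\theta)$ in $L^2(\mathbb R^3)$, uniformly in $\lambda$. Thus the dissolving monopole becomes BPS on the length scale $1/s$, and by (A) it remains linearly stable for every $C$ in $[1/2,1)$.
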